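# Successor Searching Along a Random Walk with Sorted Lists Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazelle and Mulzer proved that if insertions, deletions and successor queries are generated by a random walk on a labeled cycle, then linear space and constant expected time per step suffice. We give a short proof whose only subroutine is one scan of a sorted list. It needs no range searching and no de-amortization. The algorithm is deterministic and runs on a pointer machine, and the time bound holds at every individual step.

## 1. The theorem

Each node of a given $n$-node cycle carries a real *key* $x$ and one of the requests insert$(x)$, delete$(x)$ or query$(x)$. Keys may repeat. A walk on the cycle executes the request of each node it enters. The updates act on a set $X$ of *active* keys, and query$(x)$ asks for
$$\operatorname{succ}(x,X)=\min\{y\in X: y\ge x\}.$$
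We treat $\infty$ as an extra key that is always active. A *random* walk moves to each of the two neighbors with probability $1/2$.

**Theorem 1.** There is a deterministic data structure of size $O(n)$ that serves the requests of a random walk on the cycle so that, for every $t\ge1$, step $t$ takes $O(1)$ expected time. It runs on a pointer machine and is built in $O(n)$ time once the keys are sorted.

**Previous work.** A van Emde Boas tree [4] on the ranks of the keys gives linear space and $O(\log\log n)$ time per step. Linear space with constant expected time is the main result of Chazelle and Mulzer [1, Theorem 3.1]. I know of no other proof of it. Theirs has three layers:

1. A recursive, table-based range-searching structure of size $O(n^{1+\varepsilon})$, found earlier by Crochemore et al. [2].
2. A constant-time algorithm for adversarial walks, built on that structure.
3. A partition of the cycle into $\sqrt n$ paths, with the adversarial structure rebuilt for each path the walk enters. Two staggered copies run in parallel, and the rebuilding is done in the background.

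**What is new.** We replace all three layers. We keep one sorted list for each of $O(\log n)$ nested windows around the walk, and obtain each list by scanning the next larger one. The list for the window of radius $2^k$ costs $O(2^k)$ to rebuild. At any given step it is rebuilt with probability $O(4^{-k})$, so the expected cost is a geometric series. The theorem also becomes slightly stronger, since the table lookups of [1] are no longer needed.

**Borrowed ideas.** Paying for rebuilding with the quadratic exit time of a random walk comes from [1]. Recursively shrinking an instance to the size of a block of upcoming updates is the idea behind Eppstein's offline algorithm for minimum spanning trees [5]. Zones of doubling size around a moving head appear in the Turing machine simulations of Hennie and Stearns [6] and Pippenger and Fischer [7].

The proof uses two elementary facts about the simple random walk on $\mathbb Z$.

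* **Gambler's ruin.** Started at $1$, the walk reaches the integer $a\ge1$ before $0$ with probability $1/a$ [3, Section 2.1].
* **Unimodality.** Let $Z$ be the sum of a fixed number of steps. If $|z|\le|y|$ and $z\equiv y\pmod 2$, then $\Pr[Z=z]\ge\Pr[Z=y]$. This holds because binomial coefficients increase toward the middle.

Section 2 is the entire proof. An independent appendix treats the companion theorem of [1] on adversarial walks.

## 2. Proof of Theorem 1

Unroll the cycle onto $\mathbb Z$, so that position $i$ carries the key $x_i$ and the request of node $i \bmod n$. The walk becomes a simple random walk $S_0=0,S_1,S_2,\dots$

Each distinct key has a single record, with a bit that says whether the key is active. Nodes and list entries point to these records.

### Digests

For a finite interval $W\subset\mathbb Z$, let $K(W)=\{x_i:i\in W\}$. The *digest* of $W$ is
$$D(W)=K(W)\ \cup\ \{\operatorname{succ}(x,\,X\setminus K(W)) : x\in K(W)\}.$$
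It has at most $2|W|$ elements. A request at a position in $W$ does not change $X\setminus K(W)$, so it does not change $D(W)$.

**Lemma 2.**

(a) If $W'\subseteq W$, then $D(W')\subseteq D(W)$.

(b) From any sorted list $L\supseteq D(W)$, the sorted list of $D(W)$ can be extracted in time $O(|L|+|W|)$.

*Proof.* (a) Clearly $K(W')\subseteq K(W)$. Let $x\in K(W')$ and $y=\operatorname{succ}(x,X\setminus K(W'))$. Either $y\in K(W)$, or $y$ lies in the smaller set $X\setminus K(W)$ and is therefore the successor of $x$ there too. In both cases $y\in D(W)$.

(b) Mark the keys of $K(W)$. Scan $L$ in increasing order. Copy every marked key, and the first unmarked active key after each marked key, without repetition. Then erase the marks. ∎

### Windows

For $k\ge0$, let $c_k$ be the multiple of $2^k$ that the walk has visited most recently, and define the *window*
$$W_k=\{i\in\mathbb Z: |i-c_k|<2^k\}.$$
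The center $c_k$ changes exactly when the walk steps out of $W_k$, and it then becomes the current position. So after each step every window contains the current position, and $W_0$ contains nothing else.

The windows are nested. Indeed, $c_{k+1}$ is itself a multiple of $2^k$, so the last visit to $c_k$ is no earlier than the last visit to $c_{k+1}$. Hence $c_k\in W_{k+1}$. Both centers are multiples of $2^k$, so $|c_k-c_{k+1}|\le 2^k$, which gives $W_k\subseteq W_{k+1}$.

### The algorithm

Let $h=\lceil\log_2 n\rceil$, and let $L_h$ be the fixed sorted list of all keys, including $\infty$. We maintain the invariant that, for each $k<h$, the list $L_k$ holds $D(W_k)$ in sorted order. Since $|L_k|\le2^{k+2}$ for all $k\le h$, the total space is $O(n)$.

When the walk moves, do the following.

1. Test $W_0,W_1,\dots,W_{h-1}$ in turn until some $W_m$ contains the new position. If none does, let $m=h$.
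2. For $k=m-1,\dots,0$, recenter $W_k$ at the new position and extract $L_k$ from $L_{k+1}$.
3. For an insertion or deletion, set or clear the key's bit. For a query, return the first active key of $L_0$.

To initialize, run line 2 with $m=h$. This takes $O(n)$ time.

**Correctness.** By nesting, the windows with $k<h$ that the walk has just left are exactly $W_0,\dots,W_{m-1}$. The new windows are nested too, so line 2 restores the invariant by Lemma 2. Line 3 changes no digest, because the current position lies in every window. Finally, if $x$ is the current key, then $L_0$ consists of $x$ followed by the smallest active key greater than $x$. So queries are answered correctly.

### Running time

A step costs $O(1)$, plus $O(2^k)$ for each $k<h$ such that $c_k$ changes.

**Lemma 3.** For all $t\ge1$ and $k\ge0$, the probability that $c_k$ changes at step $t$ is at most $8\cdot4^{-k}$.

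*Proof.* The case $k=0$ is trivial, so let $k\geq 1$ and $a=2^{k-1}$. Read the walk backward from time $t$. The sequence $R_i=S_{t-i}-S_t$, for $0\le i\le t$, is again a simple random walk from $0$.

If $c_k$ changes at step $t$, then $S_t$ is a multiple of $2a$, and the previous multiple of $2a$ visited was $S_t\pm2a$. So both of the following events occur:

* (A) $R$ reaches $\pm a$ without first returning to $0$.
* (B) $R_t=-S_t$ is a multiple of $2a$.

Since $|R_1|=1$, gambler's ruin gives $\Pr[A]\le1/a$.

Now condition on A and on the path of $R$ up to its first visit to $\pm a$. The remaining steps are independent and unbiased, and B requires their sum $Z$ to be an odd multiple of $a$.

To each odd multiple $y$ of $a$, assign the integers between $0$ and $y$ whose distance from $y$ is even and less than $a$. There are $\lceil a/2\rceil$ of them, counting $y$ itself. By unimodality, each is at least as likely a value of $Z$ as $y$ is. Different $y$ receive disjoint sets, so $\lceil a/2\rceil\sum_y\Pr[Z=y]\le1$.

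Thus $\Pr[B\mid A]\le2/a$, and $\Pr[A\cap B]\le 2/a^2=8\cdot4^{-k}$. ∎

The expected time of step $t$ is therefore at most
$$O(1)+\sum_{k\ge0}O(2^k)\cdot8\cdot4^{-k}=O(1).$$

### Implementation with pointers

No integers need to be stored. Track the walk with one pointer into the cycle and another into an auxiliary circular list of $2^h$ cells, both doubly linked. For each $k<h$, keep pointers to the cells of $c_k\pm2^k \pmod{2^h}$. Since $2^{k+1}\le 2^h$, the walk leaves $W_k$ exactly when it reaches one of these cells. When $W_k$ is recentered, we find these cells and the keys $K(W_k)$ by following $O(2^k)$ links from the current position. The cells of discarded lists are reused.

This completes the proof of Theorem 1. ∎

**Remarks.** The analysis depends only on the positions of the walk. So the initial active set may be arbitrary, and an adversary may choose the type of request afresh at every visit. The theorem also covers paths, since a random walk on an $n$-node path unfolds to one on a cycle of $2n-2$ nodes. A single step can take $\Theta(n)$ time, but by Lemma 3 the probability that step $t$ takes time at least $z$ is $O(z^{-2})$.

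## Appendix: adversarial walks

Theorem 1 no longer depends on the following result of [1]. For completeness we include a short proof. The hint invariant is essentially that of [1]. Their range-searching lemma is replaced by a single table, which also handles repeated keys.

**Theorem 4** ([1, Theorem 3.2]). For every fixed $\varepsilon>0$, any walk on the cycle can be served on a RAM in $O(1)$ worst-case time per step, using $O(n^{1+\varepsilon})$ space.

*Proof.* Replace the keys by their ranks in $\{0,\dots,n-1\}$. For an interval $I$ of ranks, let $f_+(i,I)$ be the first of the nodes $i,i+1,\dots \pmod n$ whose key lies in $I$, if there is one. Define $f_-(i,I)$ in the same way using $i,i-1,\dots$

*Evaluating $f=f_\pm$ in constant time.* Let $B=\lceil n^{\varepsilon/2}\rceil$. The base-$B$ digits of the ranks define a tree of intervals of depth $\lceil2/\varepsilon\rceil$. For every internal tree interval $U$, every node $i$ with $x_i\in U$, and every union $J$ of consecutive children of $U$, store $f(i,J)$. This takes $O(nB^2)=O(n^{1+\varepsilon})$ space per level.

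To compute $f(i,I\cap U)$ when $x_i\in U$, collect the following candidates and return the one met first from $i$.

* Look up $f(i,J)$, where $J$ is the union of the children of $U$ contained in $I$.
* For each child $C$ that $I$ meets but does not contain, look up $j=f(i,C)$. If $j$ exists, recursively compute $f(j,I\cap C)$, which equals $f(i,I\cap C)$.

Start at the root. Each recursive call is on an interval containing an endpoint of $I$, so there are at most two calls per level.

*Hints.* Keep $X$ in a sorted doubly linked list. It divides the ranks into *gaps*, the maximal intervals whose members have the same successor. Each node $j$ stores a *hint*, which is *correct* if it points to $\operatorname{succ}(x_j,X)$ in the list. Initially all hints are correct. When the walk is at $i$, we require correct hints at $i$ and, for every gap $G$, at $f_+(i+1,G)$ and $f_-(i-1,G)$ whenever these exist.

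Suppose that the walk moves to $j=i+1$; the other direction is symmetric. Then $j=f_+(i+1,G)$ for the gap $G$ containing $x_j$. So the hint at $j$ is correct, and the request can be executed in $O(1)$ time.

Afterward, at most two gaps are new or contain $x_j$. For each such gap $G$, write correct hints at $f_+(j+1,G)$ and $f_-(j-1,G)$. Also correct the hint at $j$.

Every other gap $G$ is unchanged and avoids $x_j$. Hence $f_+(j+1,G)=f_+(i+1,G)$, and $f_-(j-1,G)$ is either $i$ or $f_-(i-1,G)$. The hints at these nodes were correct and remain so. ∎

## References

[1] B. Chazelle and W. Mulzer. Data structures on event graphs. *Algorithmica* 71(4):1007–1020, 2015. Preliminary version in ESA 2012. Theorem numbers refer to arXiv:1206.6193.

[2] M. Crochemore, C. S. Iliopoulos, M. Kubica, M. S. Rahman, G. Tischler and T. Waleń. Improved algorithms for the range next value problem and applications. *Theoretical Computer Science* 434:23–34, 2012.

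[3] D. A. Levin, Y. Peres and E. L. Wilmer. *Markov Chains and Mixing Times.* American Mathematical Society, 2009.

[4] P. van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. *Information Processing Letters* 6(3):80–82, 1977.

[5] D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. *Journal of Algorithms* 17(2):237–250, 1994.

[6] F. C. Hennie and R. E. Stearns. Two-tape simulation of multitape Turing machines. *Journal of the ACM* 13(4):533–546, 1966.

[7] N. Pippenger and M. J. Fischer. Relations among complexity measures. *Journal of the ACM* 26(2):361–381, 1979.
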